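\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\Dmin}{\Delta^{\min}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}

\title{A superlinear Hajnal--Szemer\'edi theorem for oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chang, DeBiasio, Kierstead, Wei and Yan~\cite{CDKWY} proved that a digraph has an equitable acyclic $k$-coloring whenever each vertex has indegree or outdegree at most $k-1$. This is sharp for digraphs, and they asked how far it can be relaxed for oriented graphs. We show that for oriented graphs $k-1$ can be replaced by $ck\sqrt{\log k/\log\log k}$, where $c>0$ is an absolute constant. The best previous bound was $k$ (for even $k$), and the true bound is $O(k\log k)$.

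The result is new even when the color classes need not be balanced. It shows that an oriented graph in which each vertex has indegree or outdegree at most $d$ has dichromatic number $O(d\sqrt{\log\log d/\log d})$. This settles a conjecture of Kawarabayashi and Picasarri-Arrieta, and appears to be the first sublinear bound toward the conjecture of Erd\H{o}s and Neumann-Lara.
\end{abstract}

\noindent\textbf{Keywords:} Oriented graphs; equitable coloring; dichromatic number.

\noindent\textbf{Mathematics Subject Classifications:} 05C15; 05C20; 05D40.

\section{Introduction}

Our digraphs are finite and loopless, with at most one arc in each direction between any two vertices. Two opposite arcs form a \emph{digon}, and an \emph{oriented graph} is a digraph without digons. A graph may be viewed as a digraph by replacing each edge with a digon. All logarithms have base $2$.

A partition is \emph{equitable} if the sizes of any two parts differ by at most one. The study of equitable coloring starts from the following theorem.

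\begin{theorem}[Hajnal and Szemer\'edi~\cite{HS}]\label{thm:HS}
The vertex set of every graph of maximum degree at most $k-1$ has an equitable partition into $k$ independent sets.
\end{theorem}

In a digraph, the role of independent sets is played by \emph{acyclic} sets, which are those spanning no directed cycle. An \emph{acyclic $k$-coloring} is a partition of the vertices into $k$ possibly empty acyclic sets. Directed versions of Theorem~\ref{thm:HS} were obtained by Czygrinow, DeBiasio, Kierstead and Molla~\cite{CDKM} and by Treglown~\cite{Tre}. Write
\[
\Dmin(D):=\max_{v\in V(D)}\min\{d^+(v),d^-(v)\}.
\]
The next theorem, conjectured by Treglown, was proved using a reduction that originates with Aboulker, Oijid, Petit, Rocton and Simon~\cite{AOPRS}.

\begin{theorem}[Chang, DeBiasio, Kierstead, Wei and Yan~{\cite[Theorem~1.4]{CDKWY}}]\label{thm:CDKWY}
Every digraph $D$ with $\Dmin(D)\le k-1$ has an equitable acyclic $k$-coloring.
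\end{theorem}

The complete graph $K_{k+1}$ shows that this is sharp, but that example consists entirely of digons. Let $f(k)$ be the greatest $d$ for which Theorem~\ref{thm:CDKWY} holds for oriented graphs with $d$ in place of $k-1$. The same authors posed the following problem.

\begin{question}[{\cite[Question~3.1]{CDKWY}}]\label{q:f}
How large is $f(k)$? Does $f(k)\ge k$ hold for all $k\ge2$?
\end{question}

They showed that $k-1\le f(k)\le(1+o(1))k\log k$. For even $k$ they derived $f(k)\ge k$ from the Chen--Lih--Wu conjecture, which Choi and Sieniawski~\cite{CS} have since proved. We know of no earlier lower bound exceeding $k$. Our main result improves Theorem~\ref{thm:CDKWY} for oriented graphs by an unbounded factor.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that, for every integer $k\ge4$, every oriented graph $D$ with
\[
\Dmin(D)\le ck\sqrt{\frac{\log k}{\log\log k}}
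\]
has an equitable acyclic $k$-coloring.
\end{theorem}

A bound on $\min\{d^+(x),d^-(x)\}+\min\{d^+(y),d^-(y)\}$ over all arcs $xy$ is also a bound on $\Dmin(D)$. Hence the Ore-type result \cite[Theorem~1.6]{CDKWY} improves for oriented graphs in the same way.

Much less was known even for colorings that need not be equitable. The \emph{dichromatic number} $\vec\chi(D)$ is the least $k$ for which $D$ has an acyclic $k$-coloring. The central problem here goes back to 1979.

\begin{conjecture}[Erd\H{o}s and Neumann-Lara, see~\cite{Erd}]\label{con:ENL}
Oriented graphs of maximum degree $\Delta$ have dichromatic number $O(\Delta/\log\Delta)$.
\end{conjecture}

Harutyunyan and Mohar~\cite{HM}, Golowich~\cite{Gol}, and Kawarabayashi and Picasarri-Arrieta~\cite{KP} improved the greedy bound by constant factors. For example, \cite{KP} gives $\vec\chi(D)\le\frac{\sqrt2}{2}\max_v\sqrt{d^+(v)d^-(v)}+2$. In terms of the smaller parameter $\Dmin$, Picasarri-Arrieta~\cite{PA} proved $\vec\chi(D)\le\max\{2,\Dmin(D)\}$, and Harutyunyan, Kawarabayashi, Picasarri-Arrieta and Puig i Surroca~\cite{HKPP} saved one more color when $\Dmin(D)$ is large. A constant-factor saving was conjectured.

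\begin{conjecture}[Kawarabayashi and Picasarri-Arrieta~{\cite[Conjecture~8.2]{KP}}]\label{con:KP}
For some $\varepsilon>0$, all oriented graphs $D$ satisfy $\vec\chi(D)\le\ceil{(1-\varepsilon)(\Dmin(D)+1)+2\varepsilon}$.
\end{conjecture}

Our second result is a consequence of Theorem~\ref{thm:main}, but we prove it on the way.

\begin{theorem}\label{thm:chi}
There is a constant $C$ such that, for every integer $d\ge4$, every oriented graph $D$ with $\Dmin(D)\le d$ satisfies
\[
\vec\chi(D)\le Cd\sqrt{\frac{\log\log d}{\log d}}.
\]
\end{theorem}

This settles Conjecture~\ref{con:KP}. Indeed, choose $d_0\ge2$ so that $\vec\chi(D)\le\Dmin(D)/2$ whenever $\Dmin(D)\ge d_0$, and take $\varepsilon=1/d_0$. When $\Dmin(D)<d_0$, the conjectured bound is at least $\Dmin(D)+1$, so Theorem~\ref{thm:CDKWY} applies.

The framework of our proof comes from the coloring of graphs without large cliques. We resample a neighborhood one color at a time, as Molloy~\cite{Mol} did, and apply the local lemma as Bernshteyn~\cite{Ber} did. The comparison between the number and the size of the sets available in a neighborhood goes back to Shearer~\cite{She}. Bonamy, Kelly, Nelson and Postle~\cite{BKNP} combined it with a Ramsey-type count to gain the square root of a logarithm; see also~\cite{DKPS}.

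These methods need constraints between pairs of vertices. Fixing a vertex order, as in~\cite{AOPRS,CDKWY}, provides such constraints, but it can turn a transitive tournament into a large clique. Our main new idea is to let each colored vertex reserve an \emph{interval} of positions in the order. Many vertices competing for one interval can then subdivide it.

\subsection{Notation}

Two vertices are \emph{adjacent} if an arc joins them in either direction, and $N(v)$ is the set of vertices adjacent to $v$. Neighbors, distances and independent sets refer to this adjacency. We write $[m]=\{1,\dots,m\}$.

We use the Chernoff and Azuma--Hoeffding inequalities, and the following lopsided form of the Lov\'asz local lemma (see~\cite[Chapter~5]{AS}).

\begin{lemma}\label{lem:LLL}
Consider finitely many events, each of which is linked to at most $r$ others. Suppose that each event has probability at most $p$, even when conditioned on the non-occurrence of any set of other events not linked to it. If $ep(r+1)\le1$, then with positive probability none of the events occurs.
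\end{lemma}

\section{Reduction to the bounded degree case}

A bound on $\Dmin$ does not bound the total degree. We can bound the total degree at the price of creating some well-structured digons. Call a digraph $H$ \emph{$\Delta$-tame} if $|N(v)|\le\Delta$ for every vertex $v$, and $V(H)$ has a partition into at most $(\log\Delta)^2$ sets, none of which spans a digon.

The weights in the next proof are adapted from Fan, Lu and Chen~\cite[Lemma~3.5]{FLC}, who used them to cut a digraph of bounded outdegree into layers of bounded indegree.

\begin{lemma}\label{lem:reduce}
Let $d\ge1$ be an integer and let $D$ be an oriented graph with $\Dmin(D)\le d$. There is a digraph $H$ on $V(D)$ such that
\begin{itemize}
\item[(i)] every vertex has at most $5d$ neighbors in $H$;
\item[(ii)] $V(H)$ has a partition into at most $2\ceil{\log d}+4$ sets spanning no digon of $H$;
\item[(iii)] every acyclic set of $H$ is acyclic in $D$.
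\end{itemize}
\end{lemma}

\begin{proof}
Let $V^+=\{v:d^+(v)\le d\}$ and $V^-=V(D)\setminus V^+$. For $v\in V^+$, let $w(v)=\sum_{t\ge0}(2d)^{-t}a_t(v)$, where $a_t(v)$ counts the directed walks of length $t$ in $D[V^+]$ that end at $v$. Since $a_t(v)\le|V^+|d^t$, the series converges, and
\[
w(v)=1+\frac1{2d}\sum_{u\in N^-(v)\cap V^+}w(u).
\]
Put $\ell(v)=\floor{\log w(v)}$. If $\ell(u)\ge\ell(v)$, then $w(u)>w(v)/2$. Hence $v$ has fewer than $4d$ inneighbors $u\in V^+$ with $\ell(u)\ge\ell(v)$. Also, every inneighbor $u\in V^+$ has $w(u)<2d\,w(v)$, so $\ell(u)-\ell(v)<\log d+2$. Define $\ell$ on $V^-$ in the same way, after reversing all arcs.

A \emph{layer} is a set on which $\ell$ is constant and which is maximal with this property within $V^+$ or within $V^-$. List the layers of $V^-$ by decreasing $\ell$, followed by the layers of $V^+$ by increasing $\ell$. To obtain $H$, delete each arc that goes to a later layer, keep each arc inside a layer, and replace each arc that goes to an earlier layer by a digon.

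A vertex of $V^+$ is the tail of at most $d$ arcs of $D$, and the head of fewer than $4d$ arcs that were not deleted. The symmetric statement holds in $V^-$, which proves (i). A digon of $H$ either joins $V^+$ to $V^-$, or joins vertices whose values of $\ell$ differ by at least $1$ and by less than $\log d+2$. So (ii) follows by splitting each of $V^+$ and $V^-$ according to $\ell$ modulo $\ceil{\log d}+2$.

Finally, let $S$ be acyclic in $H$. Then no arc of $D[S]$ goes to an earlier layer. A directed cycle of $D[S]$ would therefore lie inside one layer, where $D$ and $H$ agree. This proves (iii).
\end{proof}

\section{Labeled colorings}

Throughout this section, $\Delta$ is a sufficiently large real number and $H$ is a $\Delta$-tame digraph. Set
\[
g=g(\Delta):=\floor{\frac1{200}\sqrt{\frac{\log\Delta}{\log\log\Delta}}},\qquad K:=\Delta^{1/10},
\]
and
\[
m:=6g,\qquad b:=\sqrt{\log\Delta\cdot\log\log\Delta},\qquad\beta:=2^{-b}.
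\]
We will use that
\begin{equation}\label{eq:param}
K^{1/g}\ge2^{20b},\qquad m\le b\le\log\Delta,\qquad m\beta\le2^{-b/2}\le\tfrac12.
\end{equation}

\subsection{Random configurations}

A \emph{label} is a finite, possibly empty, word $\sigma$ over the alphabet $[m]$. Its length is $|\sigma|$. Write $\sigma<\tau$ if neither word is a prefix of the other and $\sigma$ has the smaller letter at the first position where they differ. In terms of the $m$-adic subintervals of $[0,1)$, this says that the interval of $\sigma$ lies to the left of the interval of $\tau$. Thus $<$ is a strict partial order, and $\sigma<\tau$ remains true when letters are appended to either word.

An assignment of labels $\sigma_u$ to the vertices $u$ of a set $S$ is \emph{valid} if $\sigma_u<\sigma_w$ for every arc $uw$ of $H[S]$. A set with a valid labeling is acyclic.

Fix a positive integer $q$ and a real number $\rho\in[\frac12,1]$. A \emph{configuration} consists of disjoint sets $S_1,\dots,S_q\subseteq V(H)$, each with a valid labeling. The vertices of $S_j$ have \emph{color} $j$, and vertices without a color are \emph{blank}. The \emph{weight} of the configuration is
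\[
\prod_{j=1}^q\Bigl(\rho^{\binom{|S_j|}2}\prod_{u\in S_j}\beta^{|\sigma_u|}\Bigr).
\]
The total weight is finite, since $\sum_\sigma\beta^{|\sigma|}=\sum_{t\ge0}(m\beta)^t\le2$. We choose a configuration at random with probability proportional to its weight.

For a vertex $v$ and a color $j$, let $X_{v,j}:=|S_j\cap N(v)|$. Let $\cF_{v,j}$ record the labeled sets $S_i$ for $i\ne j$, together with the labeled set $S_j\setminus N(v)$. The next lemma is the heart of the paper. It says that a color which is likely to be rare in $N(v)$ has a fair chance of being absent from $N(v)$.

\begin{lemma}\label{lem:key}
For every vertex $v$, every color $j$ and every outcome of $\cF_{v,j}$,
\[
\Pr(X_{v,j}\le g\mid\cF_{v,j})\le K\Pr(X_{v,j}=0\mid\cF_{v,j})+\frac1K.
\]
\end{lemma}

\begin{proof}
Fix the outcome of $\cF_{v,j}$, and let $U$ be the set of neighbors of $v$ that lie in no $S_i$ with $i\ne j$. A label $\sigma$ is \emph{allowed} at $u\in U$ if adding $u$ with label $\sigma$ to $S_j\setminus N(v)$ gives a valid labeling. Every extension of a label allowed at $u$ is again allowed at $u$.

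The possible outcomes of $T:=S_j\cap N(v)$ are the subsets of $U$ with a valid labeling by allowed labels. With $\psi:=\rho^{|S_j\setminus N(v)|}\le1$, the probability of such an outcome is proportional to
\begin{equation}\label{eq:local}
\rho^{\binom{|T|}2}\prod_{u\in T}\psi\beta^{|\sigma_u|}.
\end{equation}
Let $Z$ be the sum of \eqref{eq:local} over all outcomes, and let $Z_{\le g}$ be the sum over those with $|T|\le g$. The empty set contributes $1$, so we must prove that $Z_{\le g}\le K+Z/K$.

Let $x$ be the sum of $\psi\beta^{|\sigma|}$ over all pairs $(u,\sigma)$ such that $\sigma$ is allowed at $u\in U$. Then
\[
Z_{\le g}\le\sum_{i=0}^g\frac{x^i}{i!}\le(1+x)^g.
\]
We may therefore assume that $(1+x)^g>K$. By \eqref{eq:param}, this gives $x\ge2^{19b}$.

Let $t=\ceil{2(\log\Delta)/b}$. The sum of $\beta^{|\sigma|}$ over labels longer than $t$ is at most $(m\beta)^t\le1/\Delta$, so these labels contribute at most $1$ to $x$. As $t\le3(\log\Delta)/b$ and $\log m\le\log\log\Delta$, there are at most $2m^t\le2^{3b+1}$ other labels. Since $H$ is tame, the pigeonhole principle gives a label $\sigma$ and a set $Y\subseteq U$ spanning no digon such that $\sigma$ is allowed at every vertex of $Y$ and
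\begin{equation}\label{eq:Y}
\psi\beta^{|\sigma|}|Y|\ge\frac{x-1}{2^{3b+1}(\log\Delta)^2}\ge2^{-4b}x.
\end{equation}
In particular, $|Y|\ge2^{15b}\ge2^m$.

Every tournament on $2^m$ vertices has a transitive subtournament on $m$ vertices (see~\cite{EM}). Hence every $2^m$ vertices of $Y$ contain an acyclic $m$-set. By double counting, the number of acyclic $m$-subsets of $Y$ is at least
\[
\binom{|Y|}{m}\Big/\binom{2^m}{m}\ge\bigl(2^{-m}|Y|\bigr)^m.
\]
Give the vertices of each such set the labels $\sigma1,\sigma2,\dots,\sigma m$ in a topological order. This labeling is valid and uses allowed labels. Its contribution to $Z$ is at least $2^{-m^2}(\psi\beta^{|\sigma|+1})^m$. Using \eqref{eq:Y}, $m\le b$ and $x\ge2^{14b}$, we obtain
\[
Z\ge\bigl(4^{-m}\beta\cdot\psi\beta^{|\sigma|}|Y|\bigr)^m\ge(2^{-7b}x)^m\ge x^{m/2}=x^{3g}\ge(1+x)^{2g}\ge KZ_{\le g}.\qedhere
\]
\end{proof}

\subsection{Acyclic colorings}

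\begin{proposition}\label{prop:chi}
We have $\vec\chi(H)\le\ceil{8\Delta/g}$.
\end{proposition}

\begin{proof}
Take $q=\ceil{8\Delta/g}$ and $\rho=1$, and put $\ell=\ceil{\Delta^{3/4}}$. Call a color $j$ \emph{free} at $v$ if $X_{v,j}=0$. For each vertex $v$, define two events:
\begin{itemize}
\item $\mathcal A_v$: fewer than $2\ell$ colors are free at $v$;
\item $\mathcal B_v$: at least $\ell$ neighbors of $v$ are blank and have at least $2\ell$ free colors each.
\end{itemize}
Suppose that none of these events occurs. Then every vertex has at least $2\ell$ free colors and fewer than $\ell$ blank neighbors. So we can greedily give each blank vertex a free color, with adjacent blank vertices receiving different colors. A newly colored vertex has no neighbor in its class, so all classes remain acyclic.

It remains to avoid the events. Fix $v$ and condition on the colors and labels of all vertices outside $N(v)$.

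To bound $\mathcal A_v$, start with a configuration drawn from this conditional distribution. For $j=1,\dots,q$ in turn, redraw the labeled set $S_j\cap N(v)$ according to its distribution given the current value of $\cF_{v,j}$. Each step preserves the conditional distribution, and $S_j$ does not change after step $j$. After step $j$, put
\[
\xi_j=\begin{cases}K&\text{if }X_{v,j}=0,\\ 0&\text{if }1\le X_{v,j}\le g,\\ 1&\text{if }X_{v,j}>g.\end{cases}
\]
By Lemma~\ref{lem:key}, the expectation of $\xi_j$ given everything before step $j$ is at least $1-1/K\ge1/2$. The Azuma--Hoeffding inequality gives
\[
\Pr\Bigl(\sum_j\xi_j\le q/4\Bigr)\le\exp\bigl(-q/(8K^2)\bigr)\le e^{-\sqrt\Delta}.
\]
At most $\Delta/g\le q/8$ colors have $X_{v,j}>g$. Thus $\sum_j\xi_j>q/4$ forces at least $q/(8K)\ge2\ell$ free colors, and $\mathcal A_v$ has conditional probability at most $e^{-\sqrt\Delta}$.

To bound $\mathcal B_v$, fix an $\ell$-set $T\subseteq N(v)$. Consider a configuration in which every vertex of $T$ is blank and has at least $2\ell$ free colors. There are at least $\ell^\ell$ ways to give these vertices distinct free colors and the empty label. Each produces a configuration of the same weight that is unchanged outside $N(v)$, and the original is recovered by making $T$ blank. So the configurations under consideration have conditional probability at most $\ell^{-\ell}$. Summing over $T$ bounds the conditional probability of $\mathcal B_v$ by $(e\Delta/\ell^2)^\ell\le e^{-\sqrt\Delta}$.

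The event $\mathcal A_w\cup\mathcal B_w$ depends only on the colors within distance $2$ of $w$. If $w$ is at distance at least $4$ from $v$, it is therefore determined by the configuration outside $N(v)$. Lemma~\ref{lem:LLL} now applies to the events $\mathcal A_v\cup\mathcal B_v$, with $p=2e^{-\sqrt\Delta}$ and $r=2\Delta^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
For large $d$, the digraph given by Lemma~\ref{lem:reduce} is $5d$-tame, so Proposition~\ref{prop:chi} yields $\vec\chi(D)\le\ceil{40d/g(5d)}$. For bounded $d$, use $\vec\chi(D)\le d+1$ and increase $C$.
\end{proof}

\subsection{Large color classes}

Proposition~\ref{prop:chi} says nothing about class sizes. Taking $\rho<1$ makes it advantageous to move a vertex from a large class to a small one, and Lemma~\ref{lem:key} shows that such moves are often available.

\begin{lemma}\label{lem:large}
Let $n=|V(H)|$, $q=\ceil{12\Delta/g}$ and $a=n/q$. If $a\ge\log\Delta$, then all but at most $2n\Delta^{-1/20}$ vertices of $H$ can be partitioned into acyclic sets, each of size greater than $a/5$.
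\end{lemma}

\begin{proof}
Take $\rho=\Delta^{-1/(2a)}$, which lies in $[\frac12,1]$. By Lemma~\ref{lem:key}, every event $\cE$ determined by $\cF_{v,j}$ satisfies
\begin{equation}\label{eq:key}
\Pr(\cE\text{ and }X_{v,j}\le g)\le K\Pr(\cE\text{ and }X_{v,j}=0)+\Pr(\cE)/K.
\end{equation}

We first bound the probability $\pi$ that a given vertex $v$ is blank. Let $\cE_j$ be the event that $v$ is blank and $|S_j\setminus N(v)|\le6a/5$. At most $5q/6$ classes are larger than $6a/5$, and at most $\Delta/g\le q/12$ colors have $X_{v,j}>g$. So when $v$ is blank, at least $q/12$ colors $j$ satisfy both $\cE_j$ and $X_{v,j}\le g$.

If $\cE_j$ holds and $X_{v,j}=0$, we may add $v$ to $S_j$ with the empty label. This map is injective, and it multiplies the weight by $\rho^{|S_j|}\ge\Delta^{-3/5}$. Hence $\Pr(\cE_j\text{ and }X_{v,j}=0)\le\Delta^{3/5}\Pr(v\in S_j)$. Summing \eqref{eq:key} over $j$ gives
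\[
q\pi/12\le K\Delta^{3/5}+q\pi/K,
\]
and so $\pi\le24\Delta^{7/10}/q\le\Delta^{-1/5}$.

Next fix a color $j$. Let $\cE'_v$ be the event that $|S_j\setminus N(v)|\le a/5$ and that $v$ lies in a class $S_i$ with $i\ne j$ and $|S_i|\ge a/2$. If $\cE'_v$ holds and $X_{v,j}=0$, move $v$ from $S_i$ to $S_j$, keeping its label. This multiplies the weight by
\[
\rho^{|S_j|-|S_i|+1}\ge\rho^{1-3a/10}\ge\tfrac12\Delta^{3/20}.
\]
A resulting configuration arises from at most $q(a/5+1)\le n/2$ choices of $v$ and $i$. Thus $\sum_v\Pr(\cE'_v\text{ and }X_{v,j}=0)\le n\Delta^{-3/20}$, and \eqref{eq:key} gives
\begin{equation}\label{eq:steal}
\sum_v\Pr(\cE'_v\text{ and }X_{v,j}\le g)\le n\Delta^{-1/20}+n\Delta^{-1/10}.
\end{equation}

Suppose that $|S_j|\le a/5$. At most $\Delta a/(5g)\le n/60$ vertices $v$ have $X_{v,j}>g$, and at most $n/2$ vertices lie in classes smaller than $a/2$. Each of the remaining vertices, of which there are at least $n/3$, is blank or satisfies both $\cE'_v$ and $X_{v,j}\le g$. Taking expectations and using \eqref{eq:steal}, we get
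\[
\frac n3\Pr(|S_j|\le a/5)\le n\bigl(\Delta^{-1/5}+\Delta^{-1/20}+\Delta^{-1/10}\bigr)\le2n\Delta^{-1/20}.
\]
The expected number of vertices that are blank or lie in a class of size at most $a/5$ is therefore at most
\[
n\Delta^{-1/5}+q\cdot6\Delta^{-1/20}\cdot a/5\le2n\Delta^{-1/20}.
\]
Some configuration attains this bound, and its other classes are the required sets.
\end{proof}

\section{Equitable colorings}

\subsection{Two lemmas}

When the color classes are very small, no degree condition is needed. The following is \cite[Observation~3.2(i)]{CDKWY} with $\varepsilon=2$.

\begin{lemma}\label{lem:small}
If $n$ is sufficiently large and $k\ge3n/\log n$, then every oriented graph on $n$ vertices has an equitable acyclic $k$-coloring.
\end{lemma}

We also need a standard random splitting.

\begin{lemma}\label{lem:split}
Let $\Delta$ be sufficiently large and let $M$ be an integer with $2\le M\le\sqrt\Delta$. Let $H$ be a digraph and $R\subseteq V(H)$. Suppose that each vertex of $H$ has at most $\Delta^2$ neighbors, at most $\Delta$ of which lie in $R$. Given a partition of $R$ into groups of size at most $M$, there is a partition of $R$ into $M$ parts such that each part meets each group at most once, and each vertex of $H$ has at most $2\Delta/M$ neighbors in each part.
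\end{lemma}

\begin{proof}
Independently for each group, send its vertices to the parts by a uniformly random injection. The number of neighbors of a given vertex in a given part is a sum of independent indicator variables, one for each group, and has mean at most $\Delta/M$. By the Chernoff bound, it exceeds $2\Delta/M$ with probability at most $e^{-\sqrt\Delta/3}$. Each such event involves at most $\Delta$ groups, and each group is involved in at most $M^2\Delta^2$ events. So Lemma~\ref{lem:LLL} applies with $r=\Delta^4$.
\end{proof}

\subsection{Proof of the main theorem}

We pair up the color classes. For each pair we find an acyclic set, called a \emph{host}, which is slightly smaller than the two classes together. The vertices outside the hosts are cut into small acyclic \emph{pieces}, and each host then absorbs one piece.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:CDKWY}, we may assume that $k$ is sufficiently large, since bounded $k$ can be covered by decreasing $c$. Put
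\[
L=\floor{10^{-7}\sqrt{\frac{\log k}{\log\log k}}},\qquad\Delta=Lk,\qquad M=\ceil{(\log k)^2},\qquad\Delta'=\frac{4\Delta}M.
\]
Then $g(\Delta)\ge10^4L$ and $g(\Delta')\ge10^4L$. It suffices to treat an oriented graph $D$ with $\Dmin(D)\le\floor{\Delta/5}$.

Let $H$ be the digraph given by Lemma~\ref{lem:reduce} with $d=\floor{\Delta/5}$. It is $\Delta$-tame, and an induced subdigraph of $H$ is $\Delta'$-tame whenever each of its vertices has at most $\Delta'$ neighbors in it. From now on, adjacency and acyclicity refer to $H$.

Let $n=|V(D)|$ and $s=\floor{n/k}$. We may assume that $n>k$ and, by Lemma~\ref{lem:small}, that $s\ge\frac14\log k$. In particular, $s/L^2\to\infty$ as $k\to\infty$. The $k$ required class sizes are each $s$ or $s+1$. Arrange them in $h:=\floor{k/2}$ bundles of two or three, and let $n_i$ be the sum of the $i$th bundle. Then $2s\le n_i\le4s$ and $\sum_in_i=n$. Set
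\[
p=\floor{\frac s{100L}},\qquad\text{so that}\qquad\frac n{1200L}\le ph\le\frac n{200L}.
\]

\medskip\noindent\textbf{Step 1: a reservoir.}
Divide the vertices into groups of size $M$ and at most one smaller group. Lemma~\ref{lem:split} gives an equitable partition $V_1,\dots,V_M$ such that every vertex has at most $2\Delta/M$ neighbors in each part. Let $W$ be the union of the last $r$ parts, where $r$ is largest subject to $|W|\le ph-2n/M$. Since $n/M=o(ph)$ and $ph<n$, this choice is possible, $r<M$, and
\begin{equation}\label{eq:Wsize}
|W|\ge ph-4n/M\ge pk/3.
\end{equation}
Each part has at least $n/(2M)$ vertices, so $r\le2Mph/n\le M/(100L)$. Consequently,
\begin{equation}\label{eq:Wdeg}
\text{every vertex has at most $k/50$ neighbors in $W$.}
\end{equation}

\medskip\noindent\textbf{Step 2: the hosts.}
We find disjoint acyclic sets $A_1,\dots,A_h$ outside $W$ with $|A_i|=n_i-p$. They are created in this order during rounds $t=1,\dots,M-r$, and we stop as soon as all $h$ exist. Round $t$ receives a set $R_{t-1}$ of leftover vertices, with $R_0=\emptyset$. We maintain that $|R_{t-1}|\le n/M$ and that every vertex has at most $2\Delta/M$ neighbors in $R_{t-1}$.

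Put $Q=R_{t-1}\cup V_t$. Every vertex has at most $\Delta'$ neighbors in $Q$, and $n/(2M)\le|Q|\le3n/M$. We apply Lemma~\ref{lem:large} to the $\Delta'$-tame digraph $H[Q]$. Its parameters satisfy
\[
q=\ceil{\frac{12\Delta'}{g(\Delta')}}\le\frac k{160M}
\qquad\text{and}\qquad
a=\frac{|Q|}q\ge80s\ge\log\Delta'.
\]
So after discarding at most $6n(\Delta')^{-1/20}/M$ vertices, we can partition the rest of $Q$ into acyclic sets of size greater than $16s$.

Inside each of these sets, choose $4s$ disjoint groups of four vertices. Apply Lemma~\ref{lem:split}, with $\Delta'$ in place of $\Delta$ and with four parts, to the union of all the groups, and \emph{mark} the vertices of the first part. Each of the acyclic sets has exactly $4s$ marked vertices. In total at most $|Q|/4\le n/M$ vertices are marked, and every vertex has at most $\Delta'/2=2\Delta/M$ marked neighbors.

Take the acyclic sets one at a time. Order the current set with its marked vertices last, and cut off the next hosts as consecutive segments for as long as enough vertices remain. The remainder is smaller than the next host, so it has fewer than $4s$ vertices and all of them are marked. Let $R_t$ be the union of the remainders. It has the two required properties.

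Suppose that the last round ends with fewer than $h$ hosts. At most $6n(\Delta')^{-1/20}\le n/M$ vertices have been discarded, and $|R_{M-r}|\le n/M$. So the hosts created cover at least
\[
n-|W|-2n/M\ge n-ph=\sum_{i=1}^h(n_i-p)
\]
vertices, which is impossible. Hence all $h$ hosts are found.

\medskip\noindent\textbf{Step 3: the pieces.}
Let $W'$ be the set of vertices lying neither in $W$ nor in a host. Then $|W|+|W'|=ph$, and $|W'|\le4n/M$ by \eqref{eq:Wsize}. We partition $W\cup W'$ into $h$ acyclic pieces of size $p$, at most $k/50$ of which meet $W'$.

By Proposition~\ref{prop:chi}, the set $W'$ is the union of at most $k/100$ disjoint acyclic sets. Put $p'=\floor{p/(10L)}$. Since $s/L^2$ is large, $p'\ge s/(4000L^2)$, and so $|W'|/p'=O(kL^2/M)=o(k)$. We can therefore partition $W'$ into at most $k/100+|W'|/p'\le k/50$ nonempty acyclic sets of size at most $p'$.

Enlarge each of these to size $p$ by repeatedly adding an unused vertex of $W$ that has no neighbor in the current set. This preserves acyclicity. At any moment, at most $pk/50$ vertices of $W$ have been used. At most $p'\Delta\le pk/10$ are adjacent to the part of the current set in $W'$, and by \eqref{eq:Wdeg} at most $pk/50$ are adjacent to its part in $W$. By \eqref{eq:Wsize}, a suitable vertex always exists.

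The number of vertices of $W$ still unused is $ph'$ for some integer $h'\ge h-k/50\ge k/50+1$. By \eqref{eq:Wdeg} and Theorem~\ref{thm:HS}, they can be partitioned into $h'$ independent sets of size $p$. These are the remaining pieces.

\medskip\noindent\textbf{Step 4: absorbing the pieces.}
Say that a piece $P$ \emph{fits} a host $A$ if at most $s$ vertices of $A$ have a neighbor in $P$. A piece has at most $p\Delta$ neighbors, so it fails to fit at most $p\Delta/s\le k/100$ hosts. By \eqref{eq:Wdeg}, there are at most $4sk/50$ adjacent pairs between a given host and $W$. Hence at most $4k/50$ of the pieces contained in $W$ fail to fit that host, and at most $k/10$ pieces fail in all. The bipartite graph of fitting pairs thus has parts of size $h$ and minimum degree at least $h/2$. By Hall's theorem it has a perfect matching.

Let $P$ be matched to $A_i$, and let $s'\in\{s,s+1\}$ be one of the sizes in the $i$th bundle. At least $n_i-p-s\ge s'-p$ vertices of $A_i$ have no neighbor in $P$. Adding $s'-p$ of them to $P$ gives an acyclic set of size $s'$. The other $n_i-s'$ vertices of $A_i$ form an acyclic set, which we split into classes of the remaining sizes in the bundle.

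Doing this for every $i$ gives an equitable acyclic $k$-coloring of $H$. By Lemma~\ref{lem:reduce}(iii), it is also one of $D$.
\end{proof}

\section{Concluding Remarks}

Together with the upper bound from~\cite{CDKWY}, Theorem~\ref{thm:main} shows that
\[
\Omega\Bigl(k\sqrt{\log k/\log\log k}\Bigr)\le f(k)\le(1+o(1))k\log k.
\]
In particular, $f(k)\ge k$ for all large $k$. In view of~\cite{CDKWY,CS}, the second part of Question~\ref{q:f} remains open only for finitely many odd $k$. We have not determined the order of $f(k)$, and we expect the upper bound to be correct.

\begin{conjecture}\label{con:f}
$f(k)=\Theta(k\log k)$.
\end{conjecture}

This would imply Conjecture~\ref{con:ENL}, which also remains open. The loss in our argument occurs in Lemma~\ref{lem:key}, where the set of available neighbors is treated as arbitrary. A random tournament on $N$ vertices typically has $2^{\Theta((\log N)^2)}$ acyclic sets, all of size $O(\log N)$. This suggests that a gain beyond $(\log k)^{1/2+o(1)}$ will require some control over which sets can actually be available.

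Theorem~\ref{thm:chi} also bounds the largest acyclic set in terms of the average degree. If an oriented graph on $n$ vertices has average outdegree at most $d$, where $d\ge4$, then at least half of its vertices have outdegree at most $2d$. It therefore has an acyclic set of size $\Omega\bigl(\frac nd\sqrt{\log d/\log\log d}\bigr)$. Aharoni, Berger and Kfir~\cite{ABK} conjectured a bound of order $\frac nd\log d$.

Finally, the coloring in Theorem~\ref{thm:CDKWY} can be found in polynomial time. Our proof uses random configurations that we do not know how to sample efficiently.

\begin{question}
Can the coloring in Theorem~\ref{thm:main} be found in polynomial time?
\end{question}

\vspace{0.3cm}
\noindent\textbf{\large AI declaration.}
The proofs and the text of this paper were produced by an AI system. Results and ideas taken from other work are credited where they are used.

\end{document}
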